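\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\pl}{\underline p}
\newcommand{\bl}{\underline b}
\newcommand{\rec}[1]{\lfloor #1\rfloor_\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Learning Underspecified Models at the Optimal Rate]{Learning Underspecified Models\\ at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Libgober show that a monopolist who updates two parameters can learn the optimal price and quantity, uniformly over demand curves with an increasing hazard rate and a Lipschitz density. We determine how fast this can be done, and we remove the restrictions on demand. An explicit time-invariant recursion in two parameters reaches accuracy $\mu$ with confidence $1-\lambda$ in $O(\mu^{-4}\log(1/\lambda))$ periods, with no smoothness assumption. No posted price algorithm does better, whatever its memory. The same recursion finds an $\epsilon$-optimal price for regular demand at the optimal rate. A second two-parameter recursion handles arbitrary distributions on $[0,1]$ with the optimal error exponent. These rules, like that of Cho and Libgober, are tuned to the desired accuracy. We also find the exact cost of dispensing with tuning: one algorithm can serve every $\mu$ and $\lambda$ in $O(\log(1/\lambda)/\rho(\mu))$ periods if and only if $\int_0^1\rho(\mu)\mu^{-5}\,d\mu<\infty$.\\[2pt]
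\noindent{\sc Keywords.} Monopoly pricing, underspecified model, PAC guarantee, complexity cost, stochastic approximation
\end{abstract}

\maketitle

\section{Introduction}

A decision maker who knows only part of her environment has two things to economize on. Data take time to collect, and elaborate models are costly to maintain. One would expect that a decision maker who remembers less must wait longer, or must know more at the outset. This paper shows that a monopolist faces essentially no such tradeoff.

We work in the model of Cho and Libgober (2022). A seller posts prices, observes sales, and carries a few parameters from one period to the next. Their main theorem concerns the class $\F^\eta$ of distributions with an increasing hazard rate and an $\eta$-Lipschitz density. It states that recursive estimation of a linear demand curve, suitably tuned and stopped at date $T$, misses the optimal price and quantity by more than $4\mu$ with probability at most $e^{-\rho T}$, for some $\rho=\rho(\mu)>0$. It does not say how large $\rho$ can be, whether a more complex algorithm would learn faster, or what happens outside $\F^\eta$. We have four results.

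First, we construct a two-parameter rule whose exponent $\rho$ is of order $\mu^4$ (Theorem \ref{thm:main}). No algorithm does better, even on $\F^\eta$ (Proposition \ref{pr:lower}). The rule needs no smoothness, its constants are absolute, and its guarantee holds at every date after $T$. It does not consult the calendar, so there is no hidden third parameter.

Second, the hazard rate condition can be weakened to Myerson regularity. Profit may then be flat near its maximum, so accuracy has to be measured in profit. The search stage of the same rule finds an $\epsilon$-optimal price at the optimal rate (Theorem \ref{thm:regular}).

Third, no shape restriction is needed at all. Another two-parameter rule learns an $\epsilon$-optimal price and the maximal profit for every distribution on $[0,1]$ (Theorem \ref{thm:all}). The table collects these three results. For a fixed number of buyers per period, each exponent is optimal up to a constant factor among all posted price algorithms.

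\begin{center}\small
\begin{tabular}{llll}
\toprule
Demand & Accuracy & Exponent & Periods for confidence $1-\lambda$\\
\midrule
Increasing hazard rate & $\mu$ in price and quantity & $\mu^4$ & $O(\mu^{-4}\log(1/\lambda))$\\
Regular & $\epsilon$ in profit & $\epsilon^2$ & $O(\epsilon^{-2}\log(1/\lambda))$\\
Arbitrary & $\epsilon$ in profit & $\epsilon^3$ & $O(\epsilon^{-3}\log(1/(\epsilon\lambda)))$\\
\bottomrule
\end{tabular}
\end{center}

Fourth, the definition of learnability in Cho and Libgober (2022), read literally, asks for one algorithm that serves every accuracy at once. We characterize the speeds at which this is possible (Theorem \ref{thm:untuned}). For instance, $\mu^{-4}\log(e/\mu)\log(1/\lambda)$ periods are too few for any algorithm, while $\mu^{-4}\log^{1+\kappa}(e/\mu)\log(1/\lambda)$ periods suffice for every $\kappa>0$, up to constant factors.

Section \ref{sec:lit} discusses earlier work. Section \ref{sec:desc} sets up the model and states the lower bounds. Section \ref{sec:con} defines the rules and states the main theorems, and Section \ref{sec:heur} explains informally why they work. Section \ref{sec:pac} treats algorithms that are not tuned. Section \ref{sec:end} lists what remains open. All proofs are in the appendices.

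\section{Literature Review}\label{sec:lit}

Three lines of work bear on our results. The first studies pricing with a misspecified model. Besbes and Zeevi (2015) show that repeated fitting of a linear demand curve can lead to the optimal price under smoothness and curvature conditions. Cho and Libgober (2022) introduce the count of parameters and the uniform criterion that we use, and theirs is the closest paper to ours. Its published version (Cho and Libgober (2025)) phrases the objective as $\epsilon$-dominance. Our references to sections and statements are to the 2022 version.

The second line asks how many posted prices are needed when memory is free. Building on Kleinberg and Leighton (2003), Paes Leme, Sivan, Teng and Worah (2023) find the orders $\epsilon^{-2}$ for regular and $\epsilon^{-3}$ for arbitrary distributions on $[0,1]$, up to logarithms. Carpentier, Rouyer, Tsybakov and Akhavan (2026) remove the logarithms in noisy convex optimization on an interval. Jin, Tang, Wang and Zhang (2026) remove them for multiplicative revenue guarantees, given one observed valuation to fix the scale. In particular, they obtain $\Theta(\epsilon^{-2}\log(1/\lambda))$ under an increasing hazard rate. Profit then falls at least quadratically away from the optimum (Huang, Mansour and Roughgarden (2018)), which points to the order $\mu^{-4}$. We therefore claim no novelty for the orders in the table when memory is free. What is new is that elementary time-invariant recursions in two numbers attain them. To our knowledge, the criterion in Theorem \ref{thm:untuned} is new even when memory is free.

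The third line supplies our methods. The procedure of Kiefer and Wolfowitz (1952) locates the maximum of a smooth, strongly concave function at the rate $T^{-1/4}$ (see Polyak and Tsybakov (1990)), with a gain and a perturbation that follow the calendar. The idea of letting payoffs adjust both the center and the spread of the perturbation goes back at least to Williams (1992). Lattimore and Gy\"orgy (2023) analyze a method of this kind for convex bandits, with polylogarithmic losses. Our search rule belongs to this family; we obtain a bound for its last iterate, with no logarithmic loss, for a profit function that need be neither concave nor continuous. Our rule for arbitrary demand borrows the reflected statistic of Page (1954). It is related to the streaming bandit algorithms of Assadi and Wang (2020) and Jin, Huang, Tang and Xiao (2021), which keep very few arms together with several counters and averages. The sufficiency part of Theorem \ref{thm:untuned} uses the selection method of Lepski (1990).

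\section{Description}\label{sec:desc}

\subsection{Demand}

In each period $t=1,2,\ldots$ the seller posts a price $p_t\ge0$ to $N$ new buyers. Valuations are nonnegative and independent across buyers and periods, and their distributions do not change over time. The seller observes the fraction $q_t$ of buyers whose valuation is at least $p_t$. We hold $N$ fixed. Expected demand and profit are
\[
Q(p)=\E[q_t\mid p_t=p],\qquad R(p)=pQ(p).
\]
We assume that $R$ attains a positive maximum. Let $b^*$ be a maximizer, $q^*=Q(b^*)$ and $R^*=b^*q^*$.

\subsection{What the Monopolist Knows}

We use two shape restrictions, with the conventions $\log0=-\infty$ and $1/0=\infty$.
\begin{itemize}
\item Demand has an \emph{increasing hazard rate} ({\sf IH}) if $\log Q$ is concave on $[0,\infty)$.
\item Demand is \emph{regular} if $1/Q$ is convex on $[0,\infty)$.
\end{itemize}
The first implies the second. When there is a positive density on an interval, the second says that virtual valuations are nondecreasing (see Ewerhart (2013)). Both allow kinks, an atom at the top of the support, and unbounded support.

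Let $\F^\eta$ be the set of {\sf IH} demand curves with a positive $\eta$-Lipschitz density on the support $[\pl,1]$. This is the class of Cho and Libgober, with the highest valuation normalized to one. For $\bl>0$, let $\M(\bl)$ be the set of all {\sf IH} demand curves with valuations in $[0,1]$ and $b^*\ge\bl$. Then $\F^\eta\subset\M(\bl)$ for some $\bl$. If $\pl>0$, take $\bl=\pl$, which works for all $\eta$ at once. If $\pl=0$, the density is at most $1+\eta$, so $b^*\ge R^*\ge1/(4+4\eta)$.

\subsection{Algorithms}

An \emph{algorithm} chooses prices and forecasts, possibly at random, on the basis of past prices and sales. It is \emph{recursive} if it has a state $\theta_t\in\Theta$ such that the distribution of $p_t$ depends only on $\theta_{t-1}$, and
\[
\theta_t=\Psi(\theta_{t-1},p_t,q_t).
\]
Its forecast is $\varphi(\theta_t)$, for a Lipschitz translating function $\varphi$. Neither $\Psi$ nor the pricing rule may depend on $t$. It has \emph{two parameters} if $\Theta\subset\mathbb R^2$. We measure forecast errors in the maximum norm.

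\subsection{Computational Cost}

Two parameters are the fewest that can forecast both price and quantity, because a Lipschitz image of a line has no area (Cho and Libgober (2022), Proposition 3.9).

A count of real parameters has a loophole, since a whole history can be stored in the remote digits of one number. For this reason the theorems of Section \ref{sec:con} are statements about explicit rules. We store a history in this way only once, in Section \ref{sec:pac}.

The other cost is time. The next proposition gives the benchmark. Parts (ii) and (iii) are versions of bounds in the papers cited above. We prove all three, because we need them in exponential form, and the first two within $\F^\eta$.

\begin{proposition}\label{pr:lower}
Let $\pl<1/2$ and $\eta>0$. There is $C=C(\pl,\eta)$ such that the following hold for all $\mu,\epsilon\in(0,1/C]$, all $T$, and every algorithm that forecasts a price $\hat b$ after $T$ periods.
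\begin{enumerate}
\item[(i)] For some demand in $\F^\eta$, $\Prob(|\hat b-b^*|>\mu)\ge\frac14e^{-CN\mu^4T}$.
\item[(ii)] For some demand in $\F^\eta$, $\Prob(R(\hat b)<R^*-\epsilon)\ge\frac14e^{-CN\epsilon^2T}$.
\item[(iii)] For some distribution on $[0,1]$, $\Prob(R(\hat b)<R^*-\epsilon)\ge\frac14e^{-CN\epsilon^3T}$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

By part (i), the order $\mu^{-(3-2\omega)}\log(1/\lambda)$, $\omega\in(0,1)$, announced for a decreasing gain in Section 6.1 of Cho and Libgober (2022), cannot be attained.

\section{Construction}\label{sec:con}

\subsection{A Rule That Chooses the Size of Its Experiments}

The state is a pair $(b,h)$, where $b$ is the price forecast. While $h$ is positive, it is the size of the seller's experiments. After the experiments end, $-h$ holds the quantity forecast. Thus
\[
\varphi(b,h)=(b,y),\qquad y=\max\{-h,0\}.
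\]
Fix a gain $a\in(0,1/15]$, an accuracy $\mu\in(0,1]$ and a price $p_0>0$. Start from $(b,h)=(p_0/2,1/2)$.

\smallskip\noindent{\bf Search} (if $h>0$). Draw $s\in\{-1,0,1\}$ with probabilities $\frac14,\frac12,\frac14$, post
\[
p=\frac{b}{\max\{1+sh,\,1/4\}},
\]
and observe $q$. Let $Y=pq/b$ if $p<4b$, and $Y=0$ if $p=4b$. The new state is
\begin{equation}\label{eq:search}
b'=\frac{b}{1+ahsY},\qquad h'=h\,\frac{1+\frac a4(2|s|-1)Y}{1+ahsY}.
\end{equation}

\smallskip\noindent{\bf Switch.} If a search step yields $h'\le\mu/16$, replace $(b',h')$ by $(b'/(1+3h'),\,0)$.

\smallskip\noindent{\bf Measure} (if $h\le0$). Post $b$, observe $q$, keep $b$, and set $h'=(1-a)h-aq$.

\smallskip
Since $s$ is the sign of $b-p$, the update depends only on the state and on $(p,q)$. We have $0\le Y\le4$ and $hsY\ge-3$, so search keeps $b$ and $h$ positive. Also $h\le1$ at all times: $h$ cannot increase when $h\ge3/4$, and otherwise $h'\le\frac34(1+a)/(1-3a)\le1$. The forecast $b$ rises only after a sale at a higher price, and never above that price. So if $p_0$ and all valuations are at most $1$, the state stays in the compact set $[0,1]\times[-1,1]$. As in Cho and Libgober (2022), the final forecast can be read as a linear demand curve, namely $q=2y-(y/b)p$.

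\begin{theorem}\label{thm:main}
There are absolute constants $\tau,c,C>0$ with the following property. Let $\mu\in(0,1]$, $T\ge C\mu^{-4}$ and $a=\tau/(\mu^2T)$. For every {\sf IH} demand with $p_0\le b^*\le p_0e^{1/\mu^2}$,
\[
\Prob\Big((1-\mu)b^*\le b_t\le b^*\ \text{ and }\ |y_t-q^*|\le\mu\Big)\ge1-e^{-c\mu^4T}\qquad\forall t\ge T.
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

With $p_0=e^{-1/\mu^2}$, the theorem covers $\M(\bl)$, and hence $\F^\eta$, as soon as $e^{-1/\mu^2}\le\bl$. The seller need not know $\eta$. Some restriction on the scale of $b^*$ is unavoidable, since without one no finite number of posted prices gives a multiplicative guarantee (Jin, Tang, Wang and Zhang (2026)). Together with Proposition \ref{pr:lower}, the theorem shows that for small $\mu$ and $\lambda\le1/8$ the number of periods needed on $\F^\eta$ is
\[
\Theta\big(\mu^{-4}\log(1/\lambda)\big),
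\]
whether the seller remembers two numbers or everything.

Theorem \ref{thm:main} will follow from a more general statement about the search stage.

\begin{theorem}\label{thm:regular}
There are absolute constants $\tau,c,C>0$ with the following property. Let $\epsilon\in(0,1]$, $T\ge C\epsilon^{-2}$ and $a=\tau/(\epsilon T)$. Run the search step for $T$ periods, without the switch. For every regular demand with $p_0\le b^*\le p_0e^{1/\epsilon}$,
\[
\Prob\big(R(b_T)<R^*-\epsilon b^*\big)\le e^{-c\epsilon^2T}.
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

If valuations lie in $[0,1]$, take $p_0=\epsilon$. Either $\epsilon\le b^*\le1\le\epsilon e^{1/\epsilon}$, or else $R^*<\epsilon$. So $b_T$ is $\epsilon$-optimal with probability at least $1-e^{-c\epsilon^2T}$ for \emph{every} regular distribution on $[0,1]$.

\subsection{A Rule for Arbitrary Demand}

Now let valuations lie in $[0,1]$, with no other restriction. Profit may have many local maxima. The seller raises her price slowly from $0$ to $1$, twice. On the first pass she learns how much can be earned. On the second she stops when she earns nearly that much.

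The state is $(u,y)\in[-2,1]\times[0,1]$ and starts at $(-2,0)$. Here $u$ is the position of the price along the two passes, and $y$ is a running average of profit. Let $\rec y$ be $y$ rounded down to a multiple of $\epsilon$; we call it the \emph{record}. Write $x_+=\max\{x,0\}$, and let $a=1/(\epsilon T)$. While $u<0$, the seller posts $p=u-\lfloor u\rfloor+1/T$ and updates
\begin{equation}\label{eq:ratchet}
u'=u+1/T,\qquad y'=\max\big\{\rec y,\ (1-a)y+a\,pq\big\},
\end{equation}
with two adjustments.
\begin{itemize}
\item If $u'=-1$, the first pass is over, and $y'$ is replaced by $(\rec{y'}-4\epsilon)_+$.
\item If $u'>-1$, and either $\rec{y'}>\rec y$ or $u'=0$, the state becomes $((p-\epsilon)_+,\rec{y'})$.
\end{itemize}
Once $u\ge0$, she posts $u$ and the state no longer changes. The forecast of price and profit is $\varphi(u,y)=(u_+,y)$.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ with the following property. Let $\epsilon\in(0,1]$ and $T\ge C\epsilon^{-3}\log(2/\epsilon)$. For every distribution of valuations on $[0,1]$,
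\[
\Prob\Big(R(u_t)\ge R^*-8\epsilon\ \text{ and }\ |y_t-R^*|\le6\epsilon\ \text{ for all }t\ge2T\Big)\ge1-e^{-\epsilon^3T/64}.
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:all}.
\end{proof}

\section{Heuristics}\label{sec:heur}

This section is informal, and the proofs do not rely on it. The right coordinate is the inverse price $x=1/p$, because regularity makes the reciprocal of profit convex in $x$. Put $m=1/b$ and $w=h/b$. The seller tries the points $m-w$, $m$ and $m+w$, and \eqref{eq:search} is exactly
\begin{equation}\label{eq:mw}
m'=m+a\,w\,sY,\qquad w'=w+\tfrac a4\,w\,(2|s|-1)Y.
\end{equation}
This is a constant gain stochastic approximation whose update function depends on neither the accuracy nor the horizon. A sale at an outer point pulls the center toward it and widens the experiment. A sale at the center narrows the experiment.

Suppose the outer points lose about $\ell$ relative to the maximum. Then $\log w$ falls at a speed of about $a\ell$. By convexity, the loss shrinks at least in proportion to $w$. This suggests $\dot\ell\lesssim-a\ell^2$, and so $\ell\lesssim1/(at)$. The experiments shrink quickly where profit is sharply peaked and slowly where it is flat, which is why no smoothness is needed. The loss reaches $\epsilon$ when $aT$ is of order $1/\epsilon$.

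Measured in units of $w$, each step moves the state by $O(a)$. The accumulated noise is of order $a\sqrt T$, however many scales the rule passes through. Unless the noise exceeds a fixed constant, the optimum stays within $3w$ of the center. Failure therefore has probability $e^{-c/(a^2T)}$, which is $e^{-c'\epsilon^2T}$. No union bound over scales is taken, so no logarithm appears. Under {\sf IH}, a price error of $\mu$ costs at least of order $\mu^2$, and $\epsilon\approx\mu^2$ gives the exponent $\mu^4$.

The switch shades the price downward because demand may collapse just above $b^*$. Below $b^*$, optimality alone gives $q^*\le Q(b)\le q^*b^*/b$. This inequality takes the place of the Lipschitz assumption.

The second rule uses the same one-sided fact. Every price in $[b^*-\epsilon,b^*]$ is $\epsilon$-optimal, and a pass spends $\epsilon T$ periods there. That is enough to estimate profit within $\epsilon$, except with probability about $e^{-c\epsilon^3T}$.

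\section{PAC Guarantee}\label{sec:pac}

So far the gain has been chosen with the accuracy and the confidence in view. We now ask what a single algorithm can do. Throughout this section $\pl<1/2$.

\begin{definition}
Let $\rho:(0,1]\to(0,\infty)$ be nondecreasing. An algorithm PAC guarantees a class $\F$ at speed $\rho$ if there is $K$ such that, for every demand in $\F$, every $\mu\in(0,1]$, every $\lambda\in(0,1/2]$ and every $t\ge K\log(1/\lambda)/\rho(\mu)$, its forecast at date $t$ is within $\mu$ of $(b^*,q^*)$ with probability at least $1-\lambda$.
\end{definition}

The PAC guarantee of Cho and Libgober (2022) is the case in which $\rho$ is a power of $\mu$. Theorem \ref{thm:main} might suggest that the speed $\mu^4$ is attainable. It is not, because the experiments that test one accuracy are of little use for another.

\begin{theorem}\label{thm:untuned}
Let $\F^\eta\subseteq\F\subseteq\M(\bl)$. Some algorithm PAC guarantees $\F$ at speed $\rho$ if and only if
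\begin{equation}\label{eq:integral}
\int_0^1\frac{\rho(\mu)}{\mu^5}\,d\mu<\infty.
\end{equation}
In that case the algorithm can be taken to be recursive, with $\Theta=[0,1]^2$ and $\varphi$ the identity.
\end{theorem}

\begin{proof}
See Appendix \ref{app:untuned}.
\end{proof}

The last sentence of the theorem uses the loophole described in Section \ref{sec:desc}, and the resulting update is discontinuous. Discontinuity cannot be avoided when the state is nothing more than the forecast, as is the case for a linear demand curve.

\begin{proposition}\label{pr:continuous}
Consider a recursive algorithm with $\Theta$ compact and $\varphi$ one-to-one. Suppose that, for each demand in $\F^\eta$, the distribution of the next state is weakly continuous in the current state. Then for some demand in $\F^\eta$ the forecast does not converge in probability to $(b^*,q^*)$.
\end{proposition}

\begin{proof}
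See Appendix \ref{app:untuned}.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

For a seller who knows what accuracy she wants, two parameters achieve the same order of error exponent as unlimited memory in all three classes. Three gaps remain. The rule of Theorem \ref{thm:regular} forecasts only the price. The quantity can be measured afterwards in the space used by $h$, but this requires acting on the stopping date. Theorem \ref{thm:all} gives the optimal number of periods when $\lambda\le\epsilon$, and loses up to a factor $\log(1/\epsilon)$ for larger $\lambda$. Finally, our upper bounds hold for every $N$ but do not improve with $N$, while the lower bounds leave room for a factor $N$. We do not know whether an equally simple rule can gain this factor.

\appendix

\section{Proof of Proposition \ref{pr:lower}}\label{app:lower}

In this appendix the buyers are identically distributed. We use the Bretagnolle--Huber inequality
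\begin{equation}\label{eq:BH}
\Prob_0(E)+\Prob_1(E^c)\ge\tfrac12\exp\big(-{\rm KL}(\Prob_0\|\Prob_1)\big)
\end{equation}
(Lattimore and Szepesv\'ari (2020), Theorem 14.2) and the chain rule for relative entropy. At a price where the two demands are $Q_0$ and $Q_1$, one period contributes at most $N(Q_0-Q_1)^2/(Q_1(1-Q_1))$ to the relative entropy.

\emph{Parts (i) and (ii).} Let $k=1/(1-\pl)\in[1,2)$, and let $Q_0(p)=k(1-p)$ on $[\pl,1]$. Write $x=p-\frac12$. Profit on the support is $k/4-kx^2$. Fix a smooth function $g$ supported on $[-1,1]$, with $|g(v)|\le|v|$ everywhere and $g(v)=v$ for $|v|\le\frac12$. For $0<\delta\le\delta_0=\frac12(\frac12-\pl)$, put
\[
Q_\delta(p)=Q_0(p)+\sigma\delta^2g(x/\delta).
\]
Its density is $f=k-\sigma\delta g'(x/\delta)$. Choose $\sigma\in(0,\frac12]$, independently of $\delta$, so that $f\ge\frac12$ and $|f'|<\min\{\eta,\frac14\}$. Then $f'Q_\delta+f^2>0$, so $Q_\delta\in\F^\eta$.

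Profit under $Q_\delta$ is single-peaked. For $|x|\le\delta/2$ it equals $k/4+\sigma\delta x/2-(k-\sigma\delta)x^2$. It therefore peaks at
\[
x_\delta=\frac{\sigma\delta}{4(k-\sigma\delta)}\in\Big[\frac{\sigma\delta}8,\frac\delta4\Big].
\]
Let $E=\{\hat b>\frac12+\frac12x_\delta\}$. On $E$ under $Q_0$, and on $E^c$ under $Q_\delta$, the price error is at least $\sigma\delta/16$ and the loss of profit is at least $\frac12(\sigma\delta/16)^2$. The two demands differ only where $|x|\le\delta$, and there both are bounded away from $0$ and $1$. Hence, with $x_t=p_t-\frac12$,
\begin{equation}\label{eq:KL}
{\rm KL}(\Prob_0\|\Prob_\delta)\le CN\delta^2\,\E_0\sum_{t\le T}x_t^2\,\mathbf 1\{|x_t|\le\delta\}\le CN\delta^4T.
\end{equation}
Apply \eqref{eq:BH} with $\delta=32\mu/\sigma$ for (i), and with $\delta=32\sqrt\epsilon/\sigma$ for (ii).

\emph{Part (iii).} Let $\epsilon\le1/64$ and $J=\lfloor1/(32\epsilon)\rfloor$. Valuations take the values $v_0=\frac14$ and $v_j=\frac12(1+j/J)$, $1\le j\le J$. The base demand has $Q(v_0)=1$ and $Q(v_j)=(\frac14-2\epsilon)/v_j$ for $j\ge1$. Alternative $j$ raises $Q$ on $(v_{j-1},v_j]$ to $(\frac14+2\epsilon)/v_j$. This preserves monotonicity, since $v_{j-1}/v_j\le1-16\epsilon\le(1-8\epsilon)/(1+8\epsilon)$.

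Under the base demand, prices above $\frac14$ lose at least $2\epsilon$. Under any alternative, the remaining prices lose at least $2\epsilon$. For some $j$, the expected number of prices posted in $(v_{j-1},v_j]$ under the base demand is at most $T/J$. On that interval the two demands lie in $[\frac18,\frac34]$ and differ by at most $8\epsilon$. So the relative entropy is at most $CN\epsilon^3T$, and \eqref{eq:BH} applies with $E=\{\hat b>\frac14\}$. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:regular}}\label{app:main}

We prove Theorem \ref{thm:regular} first. The letters $c,C$ and the symbol $O(\cdot)$ stand for absolute constants that may change from line to line. We will fix $\tau\ge3$ large, and then take the constant in $T\ge C\epsilon^{-2}$ large. This makes
\[
a\le a^2T=\frac{\tau^2}{\epsilon^2T}
\]
as small as we wish. The constants in the drift estimates do not depend on $\tau$. We write $\Delta$ for the change over one period, $\E_t$ for expectation given the past, and $T_1=\lceil T/2\rceil$.

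\subsection{Preliminaries}

The rule is invariant to the unit of money, so let $b^*=1$. Assume $\epsilon<q^*$, since otherwise there is nothing to prove. Define $r(x)=R(1/x)$ for $x>0$ and $r(x)=0$ for $x\le0$. Let $\psi=1/r$ and $\psi^*=\psi(1)=1/q^*$.

For $x>0$, $\psi(x)=x/Q(1/x)$ is the perspective of the convex function $1/Q$. So $\psi$ is convex on $\mathbb R$, with values in $(0,\infty]$. In particular, $r$ is nondecreasing to the left of $1$ and nonincreasing to the right. Convexity of $1/Q$ also gives $Q(0+)=1$. Thus $\psi(x)/x\to1$ as $x\to\infty$, and no chord of $\psi$ has slope above $1$. Since $q^*\le Q(1/x)\le1$ for $x\ge1$,
\begin{equation}\label{eq:psi}
x\le\psi(x)\le\min\{\psi^*x,\ \psi^*+x-1\}\qquad(x\ge1).
\end{equation}

Put $\xi=\epsilon\psi^{*2}<\psi^*$ and $S=\{x:\psi(x)\le\psi^*+\xi\}$. On $S$ we have $r\ge q^*/(1+\epsilon\psi^*)\ge q^*-\epsilon$. It therefore suffices to show that $m_T\in S$, where $(m_t,w_t)$ follows \eqref{eq:mw}. The set $S$ is an interval. Denote its endpoints by $z_{-1}$ and $z_1$, its midpoint by $z_0$, and its length by $2d$. By \eqref{eq:psi},
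\begin{equation}\label{eq:S}
0\le z_{-1}\le1,\qquad1+\xi\le z_1\le2\psi^*,\qquad 2d\ge\epsilon\psi^{*2}.
\end{equation}

Let $\gamma=\inf\{x:r(x)\ge q^*/7\}\in[0,1]$. Then $r<q^*/7$ to the left of $\gamma$, and $r\ge q^*/7$ on $(\gamma,7]$. Define the safe region
\[
G=\{(m,w):\ |m-1|\le3w,\ \ m-\gamma\ge w/2\}.
\]
Since $w/m=h\le1$ at all times, $m\ge1/4$ whenever the state is in $G$. The initial state has $m_0=2w_0$ and $1\le w_0\le e^{1/\epsilon}$.

Let $Y_s$ be the expected value of $Y$ given the state and $s$. Then $Y_s=m\,r(m+sw)$, except that $Y_{-1}=0$ when $w\ge3m/4$. In that case we say that \emph{the cap binds}. In all cases $Y_s\le m\,r(m+sw)$. From now on $s=\pm1$ denotes a side. With $A_s=(Y_0-Y_s)/4$,
\begin{equation}\label{eq:drift}
\E_t\Delta m=aw(A_{-1}-A_1),\qquad\E_t\Delta w=-\tfrac14aw(A_{-1}+A_1),
\end{equation}
and $|\Delta m|\le4aw$, $|\Delta w|\le aw$.

For a fixed point $z$ and a side $s$, let $U=U(z,s)=s(m-z)/w$. When $|U|\le3$, we have $|\Delta U|=O(a)$ and $\E_t\Delta U=aV+O(a^2)$, where
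\begin{align}
V&=(1+U/4)A_{-s}-(1-U/4)A_s\label{eq:V1}\\
&=(1+U/4)(A_{-s}-A_s)+(U/2)A_s.\label{eq:V2}
\end{align}
If $U<-3$, its next value is below $-2$. So $\max\{U,-2\}$ has increments $O(a)$ whenever $U\le3$.

All noise is controlled by the following lemma.

\begin{lemma}\label{lm:drift}
For all $K,\delta>0$ there is $c_1>0$ with the following property. Let $a\le a^2T\le c_1$, $\nu\ge0$ and $\bar x\in\mathbb R$, and let $\sigma$ be a stopping time. Suppose that an adapted process satisfies, for $t<\sigma$,
\[
|\Delta X_t|\le Ka,\qquad\text{and}\qquad\E_t\Delta X_t\le-\nu+Ka^2\ \text{ whenever }X_t>\bar x.
\]
Then with probability at least $1-2e^{-c_1/(a^2T)}$,
\[
X_t\le\max\{\bar x,\,X_0-\nu t\}+\delta\qquad\text{for all }t\le\min\{\sigma,T\}.
\]
\end{lemma}

\begin{proof}
By the maximal Azuma--Hoeffding inequality, with the stated probability the martingale $\sum_{j<\min\{t,\sigma\}}(\Delta X_j-\E_j\Delta X_j)$ stays in $[-\delta/4,\delta/4]$ up to date $T$. Take $c_1$ so small that also $Ka+Ka^2T\le\delta/2$. Suppose $X_t>\bar x$. If there is a last $j<t$ with $X_j\le\bar x$, summing the increments from $j$ gives $X_t\le\bar x+Ka+Ka^2T+\delta/2$. Otherwise, summing from $0$ gives $X_t\le X_0-\nu t+Ka^2T+\delta/4$.
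\end{proof}

The next lemma says that an experiment outside $S$ does noticeably badly. Put
\[
M=\max\{1,w/d\},\qquad\Gamma=\min\{1,\epsilon M\}\ge\epsilon.
\]

\begin{lemma}\label{lm:signal}
Let the state be in $G$, and suppose that $x'=m+sw$ satisfies $s(x'-z_s)\ge w/10$. Suppose that either $x\in S$, or $x=m$ and $s(m-z_s)\ge0$. Then $m\,(r(x)-r(x'))\ge c\,\Gamma$.
\end{lemma}

\begin{proof}
We have $\psi(x)<\infty$, because $m>\gamma$. Let $B=\psi(x')-\psi(x)$. We claim that
\begin{equation}\label{eq:B}
B\ge\xi M/40.
\end{equation}
This is clear if $\psi(x')=\infty$. Otherwise $z_s$ is interior to the domain of $\psi$, so $\psi(z_s)=\psi^*+\xi$. The point $z_s$ lies between $1$ and $x'$, so $|z_s-1|\le\min\{2d,4w\}$. By convexity, $\psi$ grows beyond $z_s$ with slope at least $\xi/\min\{2d,4w\}$. Applying this between $z_s$ and $x'$ if $x\in S$, and between $m$ and $x'$ otherwise, gives \eqref{eq:B}. Now
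\begin{equation}\label{eq:recip}
\frac1{m\,(r(x)-r(x'))}=\frac{\psi(x)}m+\frac{\psi(x)^2}{mB}.
\end{equation}

Suppose first that $\psi(x)\le7\psi^*$. By \eqref{eq:B} and $m\ge1/4$, the last term is at most $C/(\epsilon M)$. So is the other term, because $\psi^*<1/\epsilon$, $m\ge\max\{1/4,w\}$ and \eqref{eq:S} give
\[
\frac{\psi^*}m\le\min\Big\{\frac4\epsilon,\frac{2d}{\epsilon w}\Big\}\le\frac4{\epsilon M}.
\]

The bound $\psi(x)\le7\psi^*$ holds on $S$, on $(\gamma,1]$, and by \eqref{eq:psi} on $[1,2\psi^*]$. The only remaining case is $x=m>2\psi^*$, and then $s=1$. By \eqref{eq:psi}, $\psi(m)\le2m$, and the chord of $\psi$ from $1$ to $m$ has slope at least $(m-\psi^*)/m\ge1/2$. Hence $B\ge w/2$. Also $m\le1+3w\le m/2+3w$, so $m\le6w$. The right side of \eqref{eq:recip} is then at most $50$.
\end{proof}

\subsection{Stability}\label{ss:stab}

We show that the state stays in $G$. Let $\sigma$ be the first date at which it is outside $G$, and consider a date before $\sigma$.

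Let $U=U(1,s)$ and suppose $2<U\le3$. All three points $m-w,m,m+w$ are on side $s$ of the peak. If $s=1$, then $m>2w$ and the cap does not bind. Hence $A_s\ge0\ge A_{-s}$, and $V\le0$ by \eqref{eq:V1}.

Let $U=U(\gamma,-1)$ and suppose $-1<U\le-1/2$, so that $m-w<\gamma<m$. We claim that $Y_{-1}\le\min\{Y_0,Y_1\}$. This is clear if the cap binds. If it does not, then $m<4(m-w)<4$ and $m+w<7$. So $r(m)$ and $r(m+w)$ are at least $q^*/7$, while $r(m-w)<q^*/7$. Thus $A_{-1}\ge\max\{0,A_1\}$, and $V\le0$ by \eqref{eq:V2}.

Initially $U(1,\pm1)\le2$ and $U(\gamma,-1)\le-1$. Apply Lemma \ref{lm:drift} to $\max\{U,-2\}$ for each of these three processes, with $\nu=0$, $\delta=1/4$, and $\bar x=2$ or $\bar x=-1$ respectively. Outside the exceptional events, $|m-1|\le\frac94w$ and $m-\gamma\ge\frac34w$ up to and including date $\min\{\sigma,T\}$. Therefore $\sigma>T$.

\subsection{Convergence of the Width}\label{ss:width}

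We show that
\begin{equation}\label{eq:width}
w_t\le1.2\,d\qquad(T_1\le t\le T).
\end{equation}
Let $H(v)=|v|$ for $|v|\ge0.01$, and $H(v)=50v^2+0.005$ otherwise. Define
\[
v=(m-z_0)/w,\qquad D=w\,(4+H(v)).
\]
Consider a state in $G$ with $D>4.6\,d$. Since $|m-z_0|\le3w+d$, we have $D\le7.01w+d$, and hence $4w\le D\le9w$.

The gradient of $D$ in $(m,w)$ is $(H'(v),\,4+\chi)$, where $\chi=H(v)-vH'(v)\ge0$. It is bounded, and it is Lipschitz with constant $O(1/w)$ near the current state. Let $s$ be the sign of $v$, with either choice if $v=0$. By \eqref{eq:drift},
\begin{equation}\label{eq:D}
\E_t\Delta D=-aw\Big[\big(1+\tfrac\chi4+|H'|\big)A_s+\big(1+\tfrac\chi4-|H'|\big)A_{-s}\Big]+O(a^2w).
\end{equation}
The point $x'=m+sw$ satisfies
\[
s(x'-z_s)=w(1+|v|)-d\ge w(1+|v|)-\frac{w(4.01+|v|)}{4.6}\ge\frac w{10}.
\]
Moreover, either $m\in S$ or $s(m-z_s)\ge0$. Lemma \ref{lm:signal} gives $A_s\ge c\,\Gamma$.

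We claim that the bracket in \eqref{eq:D} is at least $A_s/2$. If $|v|\ge0.01$, it equals $2A_s$. Let $|v|<0.01$. The coefficient of $A_s$ is at least $1$, and the coefficient of $A_{-s}$ is nonnegative and no larger. So it suffices to show that $A_{-s}\ge-A_s/2$.

Here $d<4.01w/4.6<0.99w$, so $m-sw\notin S$. If $m\in S$, then $A_{-s}\ge0$ and we are done. Let $m\notin S$. Then $d\le|m-z_0|$, so $|m-1|\le2|m-z_0|\le w/50$, and $m$ lies between $1$ and $x'$. Put $\kappa=r(m)/q^*$. If $m>1$, then $\kappa\ge1/m\ge0.98$, by \eqref{eq:psi} and $w\le m$. If $m<1$, convexity and $1-\gamma\ge w/2$ give
\[
\psi(m)\le\psi^*+6\psi^*\,\frac{1-m}{1-\gamma}\le1.24\,\psi^*.
\]
In both cases $\kappa\ge0.8$. By convexity again, $\psi(x')-\psi(m)\ge50(\psi(m)-\psi^*)=50(1-\kappa)\psi(m)$. Therefore
\[
r(m)-r(x')\ge\kappa q^*\,\frac{50(1-\kappa)}{1+50(1-\kappa)}\ge2(1-\kappa)q^*=2\,(q^*-r(m)).
\]
Since $4A_s\ge m(r(m)-r(x'))$ and $4A_{-s}\ge m(r(m)-q^*)$, the claim follows.

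Thus $\E_t\Delta D\le-caw\Gamma+Ca^2w$ whenever the state is in $G$ and $D>4.6\,d$. Define
\[
\Phi(D)=\epsilon\log(D/d)-d/D,\qquad X=\Phi(\max\{D,4d\}).
\]
The function $\Phi$ is increasing and concave, and $D\Phi'(D)=\epsilon+d/D\le2$ for $D\ge4d$. Since $|\Delta D|=O(aD)$, the increments of $X$ are $O(a)$. When $D>4.6\,d$, the next value of $D$ exceeds $4d$, and concavity gives
\[
\E_t\Delta X\le-ca\Big(\epsilon+\frac dD\Big)\min\Big\{1,\frac{\epsilon D}d\Big\}+Ca^2\le-ca\epsilon+Ca^2.
\]
Initially $D_0/d\le1+8w_0/d\le17e^{1/\epsilon}/\epsilon$, so $X_0\le4$. Also $\Phi(4.6d)\ge-1$. Apply Lemma \ref{lm:drift} with $\nu=ca\epsilon$, $\bar x=\Phi(4.6d)$ and $\delta=\frac1{4.6}-\frac1{4.8}$. Since $\nu T_1\ge c\tau/2\ge5$ for large $\tau$, outside the exceptional events we get $X_t\le\bar x+\delta\le\Phi(4.8d)$ for $T_1\le t\le T$. As $4w\le D$, this proves \eqref{eq:width}.

\subsection{Convergence of the Center}\label{ss:center}

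Fix a side $s$ and let $U=U(z_s,s)$. In $G$ we have $U\le s(m-1)/w\le3$. Consider a state in $G$ with $w\le1.2\,d$ and $U>-1/3$. We claim that $V\le-c\epsilon$.

The point $x'=m+sw$ is beyond $z_s$ by at least $2w/3$. Since $w/3<2d$, either $m\in S$ or $s(m-z_s)\ge0$. Lemma \ref{lm:signal} gives $A_s\ge c\epsilon$. If $A_{-s}\le0$, the claim follows from \eqref{eq:V1}.

Suppose $A_{-s}>0$, and let $x=m-sw$. If $s=1$, then $m>z_1-w/3\ge2d-w/3\ge4w/3$, so the cap does not bind. Hence for either $s$ we have $Y_{-s}=m\,r(x)$, and so $r(x)<r(m)$. As $r$ is single-peaked, this rules out $s(x-z_s)\ge0$. On the other hand, $s(x-z_s)>-4w/3>-2d$. So $x\in S$. Then $m\in S$ as well, and $U\le0$. Lemma \ref{lm:signal}, applied to this $x$, gives
\[
4(A_s-A_{-s})=Y_{-s}-Y_s\ge m\,(r(x)-r(x'))\ge c\epsilon,
\]
and the claim follows from \eqref{eq:V2}.

Apply Lemma \ref{lm:drift} to $\max\{U,-2\}$ from date $T_1$ on, stopping when the state leaves $G$ or $w>1.2\,d$. Take $\nu=ca\epsilon$, $\bar x=-1/3$ and $\delta=1/6$. For large $\tau$ we have $\nu(T-T_1)\ge4$. So outside the exceptional events, $U_T\le-1/6$ for both sides. That is, $z_{-1}<m_T<z_1$.

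We have used Lemma \ref{lm:drift} six times. The exceptional events have total probability at most $12e^{-c/(a^2T)}=12e^{-c\epsilon^2T/\tau^2}$. For $T\ge C\epsilon^{-2}$, the factor $12$ is absorbed by halving the exponent. This proves Theorem \ref{thm:regular}. \qed

\subsection{The Quantity Forecast}

We now prove Theorem \ref{thm:main}. Let demand be {\sf IH}, still with $b^*=1$. We first recall a standard bound. For $p\ge0$ and $0<\theta<1$, concavity of $\log Q$ and optimality of the price $1$ give
\[
\theta\log\frac{Q(p)}{q^*}\le\log\frac{Q(1+\theta(p-1))}{q^*}\le-\log(1+\theta(p-1)).
\]
Dividing by $\theta$ and letting $\theta\to0$ yields $Q(p)\le q^*e^{1-p}$. At $p=0$ this gives $q^*\ge1/e$. So every $x\in S$ satisfies $x^{-1}e^{1-1/x}\ge1-e\epsilon$. The left side is single-peaked, with a nondegenerate maximum of $1$ at $x=1$. Hence $d\le C\sqrt\epsilon$ for small $\epsilon$.

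Take $\epsilon=c_0\mu^2$, where $c_0\le1/4$ is an absolute constant so small that $4.8\,d\le\mu/16$. Use the gain $a=\tau/(\epsilon T)$ of Theorem \ref{thm:regular}; the constant $\tau$ of Theorem \ref{thm:main} is thus the present $\tau/c_0$. The hypotheses of Theorem \ref{thm:regular} hold. Until the switch, the rule coincides with pure search. By \eqref{eq:width} and $m\ge1/4$, pure search has $h_{T_1}\le4.8\,d\le\mu/16$ outside the exceptional events. So with probability at least $1-e^{-c\mu^4T}$, the switch occurs at a date $t_0\le T_1$, from a state in $G$. Condition on the history up to such a switch.

The price from then on is $\hat b=1/(m+3w)$. Since $m-3w\le1\le m+3w$,
\[
1\le\frac1{\hat b}\le\frac{1+3h}{1-3h}\le1+8h\le1+\frac\mu2.
\]
This is the required accuracy in price. Since $\hat b\le1$ and $\hat bQ(\hat b)\le q^*$, it also gives $q^*\le Q(\hat b)\le q^*+\mu/2$.

For $t\ge T$ we have $y_t=\sum_{t_0<j\le t}a(1-a)^{t-j}q_j$, where the $q_j$ are independent with mean $Q(\hat b)$. The mean of $y_t$ differs from $Q(\hat b)$ by at most $(1-a)^{T/3}\le e^{-1/\epsilon}\le\mu/4$. The squared weights sum to at most $a$. By Hoeffding's inequality, $y_t$ is within $\mu/4$ of its mean except with probability $2e^{-\mu^2/(8a)}\le2e^{-c\mu^4T}$. Adding the three errors gives $|y_t-q^*|\le\mu$. Adding the failure probabilities and adjusting $c$ and $C$ completes the proof. \qed

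\section{Proof of Theorem \ref{thm:all}}\label{app:all}

In either pass, step $k$ has the price $p_k=k/T$. Draw in advance the sales at all $2T$ scheduled prices. In each pass define $Z_0=0$ and
\[
Z_k=(1-a)Z_{k-1}+a\,(p_kq_k-R(p_k)).
\]
By Hoeffding's inequality, $\Prob(|Z_k|>\epsilon/8)\le2e^{-\epsilon^2/(32a)}=2e^{-\epsilon^3T/32}$. So $|Z_k|\le\epsilon/8$ throughout both passes, except with probability $4Te^{-\epsilon^3T/32}\le e^{-\epsilon^3T/64}$. We work on this event.

Consider one pass. Let $y_k$ follow \eqref{eq:ratchet}, without the adjustments, from a nonnegative multiple $y_0$ of $\epsilon$. The record never falls. Put $\bar y_k=y_k-Z_k$. Then
\begin{equation}\label{eq:ybar}
\bar y_k\ge(1-a)\bar y_{k-1}+aR(p_k),
\end{equation}
with equality when the maximum in \eqref{eq:ratchet} is attained by its second term.

\smallskip\noindent\emph{Claim 1: at some step, $y_k\ge R^*-2\epsilon$.}
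For $p_k\le b^*$ we have $R(p_k)\ge q^*p_k$. We show by induction that $\bar y_k\ge q^*p_k-\epsilon$ for these $k$. This holds at $k=0$. Since $1/T=a\epsilon$, \eqref{eq:ybar} gives
\[
\bar y_k\ge(1-a)(q^*p_k-a\epsilon-\epsilon)+aq^*p_k\ge q^*p_k-\epsilon.
\]
At $k=\lfloor b^*T\rfloor$ we get $y_k\ge R^*-1/T-\epsilon-\epsilon/8\ge R^*-2\epsilon$.

\smallskip\noindent\emph{Claim 2: if the record rises to $\ell$ at step $k$, then $R(p)\ge\ell-\epsilon$ for some $p\in[(p_k-\epsilon)_+,p_k]$.}
Let $j<k$ be the last earlier step at which $y_j$ is a multiple of $\epsilon$. Then $y_j\le\ell-\epsilon$, and \eqref{eq:ybar} holds with equality at steps $j+1,\ldots,k$. Put $i=\max\{j,\,k-\lceil1/a\rceil\}$. The prices $p_{i+1},\ldots,p_k$ lie in the stated interval. If $P$ is the largest expected profit among them, then
\[
\ell-\epsilon/8\le\bar y_k\le\theta\bar y_i+(1-\theta)P,\qquad\theta=(1-a)^{k-i}.
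\]
If $i=j$, then $\bar y_i\le\ell-7\epsilon/8$, so $P\ge\ell-\epsilon/8$. Otherwise $\theta\le1/2$ and $\bar y_i\le\ell+\epsilon/8$, so $P\ge\ell-3\epsilon/8$.

\smallskip
By the two claims, the record $\ell_1$ at the end of the first pass lies in $(R^*-3\epsilon,\,R^*+\epsilon]$. The second pass starts from $\ell_0=(\ell_1-4\epsilon)_+$.

Suppose the record rises in the second pass, first at step $k$ and to the level $\ell$. Then $\ell\ge\ell_0+\epsilon>R^*-6\epsilon$, and $\ell\le R^*+\epsilon$ by Claim 2. The final state is $(\hat b,\ell)$ with $\hat b=(p_k-\epsilon)_+$. With $p$ as in Claim 2,
\[
R(\hat b)\ge\hat b\,Q(p)\ge R(p)-\epsilon\ge\ell-2\epsilon>R^*-8\epsilon.
\]

Suppose the record does not rise. By Claim 1, $\ell_0>R^*-3\epsilon$. Since $\ell_1-4\epsilon\le R^*-3\epsilon$, this forces $\ell_0=0$ and $R^*<3\epsilon$. The final profit forecast is $0$, and both inequalities of the theorem hold. \qed

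\section{Proof of Theorem \ref{thm:untuned} and Proposition \ref{pr:continuous}}\label{app:untuned}

Since $\rho$ is monotone, \eqref{eq:integral} is equivalent to $\sum_j16^j\rho(\mu_02^{-j})<\infty$, for any fixed $\mu_0\in(0,1]$. Constants here may depend on $\rho$, $\bl$, $\pl$ and $\eta$.

\subsection{Necessity}

Use the demands of Appendix \ref{app:lower} with $\delta_j=\delta_02^{-j}$, and let $\mu_j=\sigma\delta_j/32$. Let $I_j(T)={\rm KL}(\Prob_0\|\Prob_{\delta_j})$ over $T$ periods. For every $x$,
\[
\sum_{j\ge0}(x/\delta_j)^2\,\mathbf 1\{|x|\le\delta_j\}\le4/3.
\]
So the first inequality in \eqref{eq:KL} gives
\begin{equation}\label{eq:budget}
\sum_{j\ge0}\delta_j^{-4}I_j(T)\le CNT.
\end{equation}
Suppose the algorithm has speed $\rho$. For fixed $j$ and large $T$, it errs by more than $\mu_j$ with probability at most $e^{-\rho(\mu_j)T/K}$, under both $Q_0$ and $Q_{\delta_j}$. By \eqref{eq:BH}, $I_j(T)\ge\rho(\mu_j)T/K-\log4$. Substitute this in the terms $j\le J$ of \eqref{eq:budget}, divide by $T$, and let $T\to\infty$. We get $\sum_{j\le J}\delta_j^{-4}\rho(\mu_j)\le CNK$ for every $J$, which gives \eqref{eq:integral}.

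\subsection{Sufficiency}

Now let $\mu_j=2^{-j}$ for $j\ge j_0$, where $j_0\ge3$ is so large that $\bl\,e^{1/\mu_{j_0}^2}\ge1$. Define
\[
\pi_j=\sum_{i\ge j}2^{j-i}\mu_i^{-4}\rho(8\mu_i).
\]
By \eqref{eq:integral}, $\Pi=\sum_j\pi_j<\infty$. For $j\le k$ we have $\pi_j\mu_j^4\ge8^{k-j}\rho(8\mu_k)$. Let $n_j=\lceil\log_2(\Pi/\pi_j)\rceil$. By Kraft's inequality there is a binary prefix code with lengths $n_j$. Reading it on the last binary digits of the date gives disjoint residue classes with moduli $2^{n_j}$.

On the dates of class $j$, run a copy of the rule of Theorem \ref{thm:main} with $\mu=\mu_j$ and $p_0=\bl$. Run it repeatedly, starting with the horizon $\lceil C\mu_j^{-4}\rceil$ and doubling the horizon each time. On all other dates post the price $1$. The \emph{report} of copy $j$ is the closed square of radius $\mu_j$ around the forecast of its last completed run. At each date, find the largest $J$ such that copies $j_0,\ldots,J$ all have reports and these reports have a common point in $[0,1]^2$. Forecast the lexicographically smallest such point. If there is no such $J$, forecast $(0,0)$.

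Given $\mu$, let $k\ge j_0$ be the smallest index with $4\mu_k\le\mu$. Then $\rho(8\mu_k)\ge c\rho(\mu)$, by monotonicity if $k>j_0$, and with $c=\rho(8\mu_{j_0})/\rho(1)$ otherwise. Let $t\ge K\log(1/\lambda)/\rho(\mu)$. By date $t$, copy $j\le k$ has had at least $\lfloor2^{-n_j}t\rfloor$ periods, and
\[
\mu_j^4\,2^{-n_j}t\ge cK\,8^{k-j}\log(1/\lambda).
\]
For large $K$ it has completed a run, and its last completed run took at least a quarter of its periods. By Theorem \ref{thm:main}, again for large $K$, its report misses $(b^*,q^*)$ with probability at most $\lambda^{2\cdot8^{k-j}}$. These bounds sum to at most $\lambda$. If none of these reports misses, then $J\ge k$. The forecast then lies in the report of copy $k$, and so is within $2\mu_k\le\mu/2$ of $(b^*,q^*)$.

It remains to reduce the state to two parameters. At each date this algorithm has finitely many possible histories of prices and sales, and the history determines the state of every copy. Assign distinct points of $[0,1]^2$ to these countably many histories, placing a history of length $t$ within $2^{-t}$ of its forecast. The point determines the history. It therefore determines the distribution of the next price and, together with $(p,q)$, the next point. This defines a recursive algorithm with $\varphi$ the identity. Since \eqref{eq:integral} implies $\rho(\mu)=O(\mu^4)$, the added error $2^{-t}$ is at most $\mu/2$ when $K$ is large. \qed

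\subsection{Continuous Rules}

We prove Proposition \ref{pr:continuous}, again with identically distributed buyers. Suppose the forecast converges to the optimum under every $Q\in\F^\eta$. Since $\varphi$ is a homeomorphism onto its compact image, $\theta_t$ converges in probability to $\theta_Q=\varphi^{-1}(b^*,q^*)$. By weak continuity of the transition, the point mass at $\theta_Q$ is invariant. So $\theta_Q$ is absorbing under $Q$.

At any price, the same quantities have positive probability under all members of $\F^\eta$. The laws of finite histories, from any initial state, are therefore mutually absolutely continuous. In particular, each $\theta_Q$ is absorbing under every member of $\F^\eta$.

Perturb $Q_0$ of Appendix \ref{app:lower} by small multiples of $g(x/\delta_0)$ and of a smooth bump that is supported on $|x|\le\delta_0$ and equals $1$ near $x=0$. The result stays in $\F^\eta$ and is linear near $p=\frac12$, with any nearby intercept and slope. So the optima of members of $\F^\eta$ cover a neighborhood of $(\frac12,\frac k2)$, and a forecast in this neighborhood never moves again.

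Under $Q_0$, the forecast lies in this neighborhood at some fixed date with positive probability. By convergence, it almost surely equals $(\frac12,\frac k2)$ on that event. By absolute continuity, it is also frozen at $(\frac12,\frac k2)$ with positive probability under $Q_{\delta_0}$. But the optimal price of $Q_{\delta_0}$ exceeds $\frac12$, a contradiction. \qed

\end{document}
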